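\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\ord}{ord}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\G}{\Gamma}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}

\title[Spectral $\zeta$-invariants from a commutator identity]
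{Spectral $\zeta$-invariants on coverings from a commutator identity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 58J50; Secondary 58J28, 47A60, 19K56}
\keywords{Coverings, zeta-regularised traces, resolvent, $L^2$-invariants}

\begin{abstract}
Azzali and Paycha compared the spectral $\zeta$-invariants of an elliptic
operator on a closed manifold with those of its lift to a covering, by
means of a pseudodifferential calculus on the covering and trace defect
formulae. We deduce their theorem from one commutator identity for the
resolvent, using only elliptic regularity and the spectral theorem. The
argument shows that the two $\zeta$-functions differ by an entire function,
and it applies to any function of the operator which satisfies symbol
estimates at infinity.
\end{abstract}

\maketitle

\section*{Introduction}

A self-adjoint elliptic differential operator $D$ on a closed manifold $M$
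and its lift $\wt D$ to a regular $\G$-covering $\wt M$ have the same local
expression, but the operators $A=f(D)$ and $\cA=f(\wt D)$ depend on the
global geometry of the two spaces. This raises the question of comparing
\begin{equation}\label{eq:zeta}
\zeta_{A,Q}(z)=\Tr(A\,Q^{-z})\qquad\text{and}\qquad
\zeta^\G_{\cA,\fQ}(z)=\Tr_\G(\cA\,\fQ^{-z}),
\end{equation}
where $Q$ and $\fQ$ are invertible modifications of $D^2$ and $\wt D^2$.
Azzali and Paycha answer it in \cite[Theorem 2.24]{AP} for
$A=P(D)h(Q)$, with $P$ a polynomial and $h(Q)$ a Cauchy integral. They show
that the difference of the two functions is holomorphic at zero and that
\begin{equation}\label{eq:main}
\zeta_{A,Q}(0)-\zeta^\G_{\cA,\fQ}(0)=\Tr_\G\big(\wt{A_0}-\cA\big),
\end{equation}
where $A_0$ is the part of $A$ near the diagonal and $\wt{A_0}-\cA$ has a
smooth kernel. The right-hand side vanishes when $h\equiv1$, so that the
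$\zeta$-invariants of $P(D)$ lift to the covering. The same holds for
supertraces.

We give a short proof of this theorem. Let $R=(D-\la)^{-1}$, let $\rho$ be a
cut-off function and let $B$ be a differential operator. Our starting point
is
\begin{equation}\label{eq:key}
(D-\la)\,\rho RB=\rho B+[D,\rho]\,RB .
\end{equation}
\begin{itemize}
\item Taking $\rho=0$ near the support of $B$ shows that $R$ is smoothing
between disjoint sets (Lemma \ref{lem:off}).
\item Taking $\rho=1$ near the support of $B$ and lifting the identity
shows that $R$ lifts to $(\wt D-\la)^{-1}$ up to a smoothing operator
(Lemma \ref{lem:res}).
\item Integrating in $\la$ gives the same statement for $f(D)$ (Theorem
\ref{thm:lift}). We need no decay in $\la$, since the growth of $f$ can be
absorbed in $B$.
\end{itemize}
Taking traces then gives our main result, Theorem \ref{thm:main}. It
contains all the assertions of \cite[Theorem 2.24]{AP}, for operators of
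any order and for a larger class of functions $f$.

The proof in \cite{AP} builds complex powers in a uniform
pseudodifferential calculus on $\wt M$, through the associated groupoid,
and compares symbols. It then applies trace defect formulae, lifted to
$\wt M$ as part of a study of local linear forms. These intermediate
results have their own interest, and we neither use nor reprove them.
Another route goes through the comparison of heat kernels for small time.
For Dirac-type operators this comparison follows from finite propagation
speed \cite{CGT}; see \cite{Lo,Va} for heat kernels on coverings. For
operators of any order which coincide on an open set it is carried out by
Lesch \cite[\S1.4]{Le}. A Mellin transform then handles the case
$h\equiv1$. Our argument involves no symbol expansion and no heat or wave
kernel, and it treats all $h$ at once.

The tools we combine are classical. The idea of cutting off an inverse near
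the diagonal and lifting it is Atiyah's \cite{At}, and the lifting of almost
local operators is developed by Shubin \cite{Sh}. Identities such as
\eqref{eq:key} are standard in the gluing of resolvents, see e.g.\
\cite{KLP}. The integration in $\la$ uses the Dynkin--Helffer--Sj\"ostrand
formula \cite{HS} in the form given by Davies \cite{Da}. Its use together
with nested cut-offs is familiar from semiclassical analysis \cite{DS}, and
Fischer \cite{Fi} applies the formula to canonical traces on closed
manifolds. What we add is the observation that these tools suffice for the
whole theorem.

Section \ref{sec:calculus} lifts the functional calculus, and Section
\ref{sec:zeta} treats $\zeta$-invariants, the $L^2$-index and the
$\eta$-invariant. The two appendices recall the proofs of two standard
lemmas.

\tableofcontents

\section{$\G$-invariant operators and the lifted functional calculus}
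\label{sec:calculus}

Let $M$ be a closed Riemannian manifold of dimension $n$ and $E\to M$ a
Hermitian bundle. Let $\pi\colon\wt M\to M$ be a regular covering with group
$\G$ and relatively compact fundamental domain $F$. A tilde denotes the lift
of a bundle, a function or a differential operator.

Let $D$ be a formally self-adjoint elliptic differential operator of order
$d\geq1$ on $E$. Both $D$ and $\wt D$ are essentially self-adjoint on
compactly supported smooth sections \cite[Proposition 3.1]{At}, and we use
the same letters for their closures. We set
\[
L=1+D^2,\qquad \wt L=1+\wt D^2,\qquad \jb{\la}=(1+|\la|^2)^{1/2}.
\]
By elliptic regularity, $\|L^{s/2d}u\|$ is a norm defining the Sobolev space
$H^s(M,E)$.

\subsection{Smoothing operators}

\begin{defn}
For an integer $k\geq0$, let $\cS_k$ be the Banach space of operators
$S=\wt L^{-k}T\wt L^{-k}$, with $T$ bounded and $\G$-invariant on
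$L^2(\wt M,\wt E)$, normed by $\|S\|_k=\|T\|$. The elements of the Fr\'echet
space $\cS=\bigcap_k\cS_k$ are called {\bf smoothing}.
\end{defn}

For a bounded Borel function $g$, the spectral theorem gives
\begin{equation}\label{eq:spectral}
\|g(\wt D)S\|_k\leq\sup|g|\;\|S\|_k,\qquad
\|g(\wt D)\|_k\leq\sup_t\,\jb{t}^{4k}|g(t)|.
\end{equation}
The following standard fact (see \cite[\S4]{At}) is proved in Appendix
\ref{app:trace}.

\begin{lem}\label{lem:trace}
Let $j\geq0$ and $2dk>\frac n2+j+1$. Every $S\in\cS_k$ has a kernel $K_S$ of
class $C^j$ and is of $\G$-trace class. For a smooth endomorphism $\tau$ of
$E$,
\[
\Tr_\G(\wt\tau S)=\int_F\tr\big(\wt\tau(x)K_S(x,x)\big)\,dx,
\]
and this linear form is continuous on $\cS_k$.
\end{lem}

All this applies to the trivial covering as well. On $M$, the norm
$\|\cdot\|_k$ is equivalent to the operator norm from $H^{-2dk}$ to
$H^{2dk}$, and the smoothing operators are those with a smooth kernel.

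\subsection{Cut-offs and lifts}

Fix any $\alpha>0$ smaller than the injectivity radius of $M$, and let $U$
be a ball of radius less than $\alpha/2$. Then $\pi^{-1}(U)\simeq U\times\G$,
so that
\[
L^2(\pi^{-1}(U),\wt E)\simeq L^2(U,E)\otimes\ell^2(\G).
\]
An operator $X$ on $C^\infty(M,E)$ is {\bf supported in $U$} if
$X=\rho X\rho$ for some $\rho\in C_c^\infty(U)$. Its {\bf lift}
$\pi^\sharp X=X\otimes1$ acts as $X$ on each sheet over $U$. It is
$\G$-invariant and preserves $C_c^\infty(\wt M,\wt E)$. If $X$ is
differential, it is the usual lift. Lifting preserves $L^2$-operator norms
and adjoints, and $\pi^\sharp(BX)=\wt B\,\pi^\sharp X$ for every
differential operator $B$.

\begin{lem}\label{lem:smooth}
If $X$ is smoothing and supported in $U$, then $\pi^\sharp X\in\cS$ and
$\|\pi^\sharp X\|_k=\|X\|_k$ for all $k$.
\end{lem}

\begin{proof}
We have $\wt L^k\pi^\sharp X=\pi^\sharp(L^kX)$ on $C_c^\infty(\wt M,\wt E)$,
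hence $\pi^\sharp X=\wt L^{-k}\pi^\sharp(L^kX)$ on $L^2$. Applying this to
$X^*$ and taking adjoints gives
$\pi^\sharp X=\pi^\sharp(XL^k)\wt L^{-k}$. Using the second formula for
$L^kX$ in the first, we get
$\pi^\sharp X=\wt L^{-k}\,\pi^\sharp(L^kXL^k)\,\wt L^{-k}$.
\end{proof}

Cover $M$ by finitely many such balls $U_i$. Choose a subordinate partition
of unity $(\phi_i)$ and functions $\psi_i\in C_c^\infty(U_i)$ equal to $1$
near $\supp\phi_i$. For an operator $A$ on $C^\infty(M,E)$, set
\begin{equation}\label{eq:A0}
A_0=\sum_i\psi_iA\phi_i,\qquad
\wt{A_0}=\sum_i\pi^\sharp(\psi_iA\phi_i).
\end{equation}
The kernel of $A_0$ is that of $A$ multiplied by $\sum_i\psi_i(x)\phi_i(y)$.
It thus agrees with the kernel of $A$ near the diagonal and vanishes for
$d(x,y)\geq\alpha$, i.e.\ $A_0$ is {\bf $\alpha$-local}. The kernel of
$\wt{A_0}$ is $K_{A_0}(\pi x,\pi y)$ for $d(x,y)<\alpha$ and zero elsewhere,
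so $\wt{A_0}$ is the lift used in \cite{Sh,AP}. If $A$ is differential, then
$A_0=A$ and $\wt{A_0}=\wt A$.

\subsection{Lifting the resolvent}

For $\la\in\C\setminus\R$ we write
\[
R=(D-\la)^{-1},\qquad \cR=(\wt D-\la)^{-1},\qquad
w=\frac{\jb\la}{|\operatorname{Im}\la|}\geq1 .
\]
For real $t$ we have $\jb t\leq\jb\la+|t-\la|\leq2w\,|t-\la|$. Hence
\begin{equation}\label{eq:R}
\|R\|_{H^s\to H^{s+d}}\leq C_s\,w .
\end{equation}
The support of a differential operator means the support of its
coefficients.

\begin{lem}\label{lem:off}
Let $B$ and $B'$ be differential operators on $E$ with disjoint supports.
For every $k$ there are constants $C$ and $N$, independent of $\la$, such
that $\|B'RB\|_k\leq Cw^N$.
\end{lem}

\begin{proof}
Choose smooth functions $\rho_1,\rho_2,\dots$ vanishing near $\supp B$, with
$\rho_1=1$ near $\supp B'$ and $\rho_{j+1}=1$ near $\supp\rho_j$. Since
$\rho_jB=0$, identity \eqref{eq:key} gives
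\[
\rho_jRB=R\,[D,\rho_j]\,RB=R\,[D,\rho_j]\,\rho_{j+1}RB .
\]
Iterating,
\[
B'RB=B'\,\big(R[D,\rho_1]\big)\cdots\big(R[D,\rho_\nu]\big)\,RB .
\]
As $[D,\rho_j]$ has order at most $d-1$, by \eqref{eq:R} each factor
$R[D,\rho_j]$ maps $H^s$ to $H^{s+1}$ with norm $O(w)$. Take
$\nu=4dk+\ord B+\ord B'$ and $N=\nu+1$.
\end{proof}

\begin{lem}\label{lem:res}
Let $B$ be a differential operator on $E$, and let $\psi\in C_c^\infty(U)$
equal $1$ near $\supp B$. Then, on $C_c^\infty(\wt M,\wt E)$,
\begin{equation}\label{eq:res}
\pi^\sharp(\psi RB)-\cR\wt B=\cR\;\pi^\sharp\big([D,\psi]RB\big).
\end{equation}
For every $k$, the right-hand side lies in $\cS_k$ with norm $O(w^N)$ for
some $N$.
\end{lem}

\begin{proof}
Take $\rho=\psi$ in \eqref{eq:key}. All terms are supported in $U$ and
$\psi B=B$, so lifting gives
\[
(\wt D-\la)\,\pi^\sharp(\psi RB)=\wt B+\pi^\sharp\big([D,\psi]RB\big).
\]
Since $\pi^\sharp(\psi RB)$ preserves $C_c^\infty(\wt M,\wt E)$, we can apply
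$\cR$ to obtain \eqref{eq:res}. The operators $[D,\psi]$ and $B$ have
disjoint supports, and $|t-\la|^{-1}\leq w$ for real $t$. The estimate
therefore follows from Lemmas \ref{lem:off} and \ref{lem:smooth} and from
\eqref{eq:spectral}.
\end{proof}

\subsection{Lifting functions of $D$}

\begin{defn}
For $m\in\R$ and $a\geq1$, let $\cF^m_a$ be the Fr\'echet space of Borel
functions $f\colon\R\to\C$ which are smooth for $|t|>a$ and have finite
seminorms
\[
\sup_{t\in\R}\,\jb t^{-m}|f(t)|,\qquad
\sup_{|t|>a}\jb t^{j-m}|f^{(j)}(t)|\quad(j\geq1).
\]
A function is {\bf admissible} if it lies in some $\cF^m_a$.
\end{defn}

For admissible $f$, the operator $f(D)$ preserves $C^\infty(M,E)$, and
$f(\wt D)$ is defined on $C_c^\infty(\wt M,\wt E)$. We pass from resolvents
to functions by the Helffer--Sj\"ostrand formula \cite[\S2.2]{Da}, whose
proof is recalled in Appendix \ref{app:HS}.

\begin{lem}\label{lem:HS}
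Let $N\geq1$ and let $g\in C^\infty(\R)$ be such that
\[
p_N(g):=\max_{0\leq j\leq N+1}\,\sup_t\,\jb t^{j+2}|g^{(j)}(t)|<\infty .
\]
There is a complex measure $\mu$ on $\C\setminus\R$ with
$\int w^N\,d|\mu|\leq C_N\,p_N(g)$ such that
$g(T)=\int(T-\la)^{-1}d\mu(\la)$ for every self-adjoint operator $T$.
\end{lem}

\begin{thm}\label{thm:lift}
Let $f\in\cF^m_a$ and $A=f(D)$. Then $A-A_0$ has a smooth kernel which
vanishes near the diagonal, and
\[
S(f):=\wt{A_0}-f(\wt D)
\]
extends from $C_c^\infty(\wt M,\wt E)$ to an element of $\cS$. The linear
map $S\colon\cF^m_a\to\cS$ is continuous.
\end{thm}

\begin{proof}
We saw that the kernel of $A-A_0$ vanishes near the diagonal. For the other
assertions, fix $\theta\in C_c^\infty(\R)$ equal to $1$ near $[-a,a]$ and
treat $\theta f$ and $(1-\theta)f$ separately.

By \eqref{eq:spectral}, both $(\theta f)(D)$ and $(\theta f)(\wt D)$ are
smoothing, with $k$-th norm at most $C_k\sup|\theta f|$. By Lemma
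\ref{lem:smooth}, the same holds for each
$\pi^\sharp(\psi_i(\theta f)(D)\phi_i)$. This settles the case of $\theta f$.

We may thus assume that $f$ is smooth and vanishes on $[-a,a]$. Choose an
integer $l\geq0$ with $2l\geq m+2$, and set
\[
g(t)=\jb t^{-2l}f(t),\qquad B_i=L^l\phi_i .
\]
Each $p_N(g)$ is bounded by a continuous seminorm of $f$. Moreover
$\psi_i=1$ near $\supp B_i$, and
\[
f(D)\phi_i=g(D)B_i,\qquad f(\wt D)\wt\phi_i=g(\wt D)\wt B_i .
\]
Apply Lemma \ref{lem:HS} to $D$ and to $\wt D$, use \eqref{eq:res}, and sum
over $i$. On compactly supported smooth sections we obtain
\begin{align*}
A-A_0&=\sum_i\int(1-\psi_i)\,RB_i\;d\mu(\la),\\
S(f)&=\sum_i\int\cR\;\pi^\sharp\big([D,\psi_i]RB_i\big)\;d\mu(\la).
\end{align*}
Here lifting commutes with the integral, because
$\pi^\sharp(\psi_iXB_i)=\pi^\sharp(\psi_iX\psi_i)\wt B_i$ and
$X\mapsto\pi^\sharp(\psi_iX\psi_i)$ is continuous in operator norm.

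Given $k$, Lemmas \ref{lem:off} and \ref{lem:res} provide an $N$ such that
all the integrands are $O(w^N)$ in the norm $\|\cdot\|_k$. They are
continuous in $\la$ for this norm, since $R$ is norm continuous on each
$H^s$ and $\cR$ is norm continuous on $L^2$. With the measure $\mu$ attached
to this $N$, we get
\[
\|A-A_0\|_k+\|S(f)\|_k\leq C\,p_N(g).\qedhere
\]
\end{proof}

\section{Spectral $\zeta$-invariants on coverings}\label{sec:zeta}

\subsection{Comparison of the $\zeta$-functions}

Fix $\ve>0$. The weights of \cite{AP} are
\[
Q=q(D),\qquad \fQ=q(\wt D),\qquad\text{where}\quad
q(t)=t^2+\chi_{[0,\ve]}(t^2).
\]
Note that $\min(\ve,1)\leq q(t)\leq\jb t^2$. For an admissible function $f$
we set
\[
A=f(D),\qquad\cA=f(\wt D),\qquad f_z=f\,q^{-z}.
\]

\begin{ex}\label{ex:AP}
The operators $P(D)h(Q)$ and $P(\wt D)h(\fQ)$ of \cite{AP} are of this form.
This is clear for $h\equiv1$. Otherwise $h$ is a measurable function with
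$|h(\la)|\leq|\la|^{-\delta}$, $\delta>0$, on a contour $\mathcal C$ around
$]-\infty,0]$. The contour avoids the spectra of the weights and ends in two
half-lines, neither of which points in the positive real direction. By
definition, $h(Q)=H(Q)$ and $h(\fQ)=H(\fQ)$ with
\[
H(x)=\frac1{2\pi i}\int_{\mathcal C}\frac{h(\la)}{\la-x}\,d\la .
\]
Let $\Sigma$ be the union of the two spectra and of a half-line
$[x_0,\infty[$, $x_0>0$, which misses $\mathcal C$. There is $c>0$ such that
$|\la-x|\geq c\,(|\la|+x)$ on $\mathcal C\times\Sigma$. On $\Sigma$ we
therefore have
\[
|H^{(j)}(x)|\leq C_j\,x^{-j}\int_{\mathcal C}|\la|^{-1-\delta}\,|d\la| .
\]
Setting $H=0$ outside $\Sigma$, we see that $f(t)=P(t)H(q(t))$ is admissible.
\end{ex}

Let $\tau$ be a smooth endomorphism of $E$. The choice $\tau=1$ gives traces,
and the grading operator of a $\mathbb Z_2$-graded bundle gives supertraces.
By \eqref{eq:spectral} and Lemma \ref{lem:trace}, the functions
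\[
\zeta_{\tau A,Q}(z)=\Tr\big(\tau f_z(D)\big),\qquad
\zeta^\G_{\wt\tau\cA,\fQ}(z)=\Tr_\G\big(\wt\tau f_z(\wt D)\big)
\]
are defined and holomorphic for large $\operatorname{Re}z$.

When $A$ is a classical pseudodifferential operator, for instance a
differential operator, the first function extends meromorphically to $\C$
\cite{Se,KV}. We use this fact only to give a meaning to the two terms on
the left of \eqref{eq:main} separately: the value at zero of a meromorphic
function means its finite part. In \cite{AP} the $\zeta$-functions are
written with canonical traces. These agree with $\Tr$ and $\Tr_\G$ for large
$\operatorname{Re}z$, so they define the same meromorphic functions.

\begin{thm}\label{thm:main}
Let $f$ be admissible.
\begin{enumerate}
\item The difference $\zeta_{\tau A,Q}-\zeta^\G_{\wt\tau\cA,\fQ}$ extends to
the entire function $z\mapsto\Tr_\G(\wt\tau S(f_z))$. In particular, if one
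of the two functions extends meromorphically, so does the other, with the
same polar parts.
\item The $\alpha$-local operator $A_0$ differs from $A$ by a smooth kernel
supported away from the diagonal. The operator $\wt{A_0}-\cA$ has a smooth
kernel and is of $\G$-trace class, and
\[
\big(\zeta_{\tau A,Q}-\zeta^\G_{\wt\tau\cA,\fQ}\big)(0)
=\Tr_\G\big(\wt\tau(\wt{A_0}-\cA)\big).
\]
\item For every polynomial $P$,
\[
\zeta_{\tau P(D),Q}(0)=\zeta^\G_{\wt\tau P(\wt D),\fQ}(0).
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $f\in\cF^m_a$ with $a^2\geq\ve$, so that $f_z(t)=f(t)|t|^{-2z}$ for
$|t|>a$. On a disc $|z|<r$, the family $f_z$ is bounded in $\cF^{m+2r}_a$
and pointwise holomorphic. By Cauchy's estimates it is holomorphic with
values in that space. Theorem \ref{thm:lift} and Lemma \ref{lem:trace} now
show that $z\mapsto\Tr_\G(\wt\tau S(f_z))$ is entire.

For large $\operatorname{Re}z$, the operators $f_z(D)$ and $f_z(\wt D)$ have
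continuous kernels. The cut-off \eqref{eq:A0} does not change a kernel on
the diagonal, so
\[
K_{S(f_z)}(x,x)=K_{f_z(D)}(\pi x,\pi x)-K_{f_z(\wt D)}(x,x).
\]
Multiplying by $\wt\tau$, taking the fibrewise trace and integrating over
$F$ proves (1).

Since $f_0=f$, assertion (2) follows from (1) at $z=0$, together with
Theorem \ref{thm:lift} and Lemma \ref{lem:trace}. If $f=P$, then $A$ is
differential and $\wt{A_0}=\wt A=\cA$, which gives (3).
\end{proof}

By Example \ref{ex:AP}, this proves \cite[Theorem 2.24]{AP}, including its
$\mathbb Z_2$-graded form.

\begin{rk}
It matters that $S(f_z)$ is smoothing for all $z$, and not merely for $z=0$.
For instance, the family $z\,L^{-z-n/2d}$ vanishes at zero, but its trace
tends to a non-zero limit there.
\end{rk}

\subsection{The $L^2$-index}

As in \cite{AP}, the graded case contains Atiyah's theorem \cite{At}.

\begin{cor}
If $E=E_+\oplus E_-$ and $D$ is odd, then $\ind_\G\wt D_+=\ind D_+$.
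\end{cor}

\begin{proof}
Let $\tau$ be the grading operator, $\Pi$ the orthogonal projection onto
$\ker\wt D$, and $V=\sgn\wt D$, so that $V^2=1-\Pi$. The operator $V$
commutes with $\fQ^{-z}$ and anticommutes with $\wt\tau$. For large
$\operatorname{Re}z$, cyclicity of the $\G$-trace gives
\[
\Tr_\G(\wt\tau V^2\fQ^{-z})=\Tr_\G(V\wt\tau V\fQ^{-z})
=-\Tr_\G(\wt\tau V^2\fQ^{-z}),
\]
so this trace vanishes. Since $q(0)=1$, the function
$\zeta^\G_{\wt\tau,\fQ}$ is constant, equal to
$\Tr_\G(\wt\tau\Pi)=\ind_\G\wt D_+$. In the same way
$\zeta_{\tau,Q}=\ind D_+$. Apply Theorem \ref{thm:main}(3) with $P=1$.
\end{proof}

\subsection{The $\eta$-invariant}

Suppose that $D$ and $\wt D$ are invertible. For small $\ve$ we then have
$Q=D^2$ and $\fQ=\wt D^2$, and the $\eta$-invariants are
$\eta(D)=\zeta_{\sgn D,Q}(0)$ and
$\eta_\G(\wt D)=\zeta^\G_{\sgn\wt D,\fQ}(0)$. We recover
\cite[Corollary 2.26]{AP}.

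\begin{cor}
With $A=\sgn D$, the operator $\wt{A_0}-\sgn\wt D$ is smoothing and
\[
\eta(D)-\eta_\G(\wt D)=\Tr_\G\big(\wt{A_0}-\sgn\wt D\big).
\]
\end{cor}

\begin{proof}
Apply Theorems \ref{thm:lift} and \ref{thm:main}(2) to the admissible
function $f=\sgn$.
\end{proof}

\appendix

\section{Kernels and the $\G$-trace}\label{app:trace}

We recall the definitions of \cite[\S4]{At}. A bounded $\G$-invariant
operator $T$ is $\G$-Hilbert--Schmidt if $\chi_FT$ is Hilbert--Schmidt. Such
operators form a $*$-ideal among the bounded $\G$-invariant operators.
Products of two of them are of $\G$-trace class, and the $\G$-trace is
$\Tr_\G S=\Tr(\chi_FS\chi_F)$.

\begin{proof}[Proof of Lemma \ref{lem:trace}]
By interior elliptic regularity and the Sobolev embedding, $\wt L^{-k}$ maps
$L^2$ continuously into $H^{2dk}_{\rm loc}\subset C^{j+1}$. By Taylor's
formula, the evaluation maps
\[
e_x\colon L^2(\wt M,\wt E)\to\wt E_x,\qquad e_xu=(\wt L^{-k}u)(x),
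\]
are therefore of class $C^j$ in $x$ for the operator norm. The kernel of
$S=\wt L^{-k}T\wt L^{-k}$ is $K_S(x,y)=e_xTe_y^*$. It is thus $C^j$, and it
is bounded on $F\times F$ by $C\|T\|$.

The squared Hilbert--Schmidt norm of $\chi_F\wt L^{-k}$ is
$\int_F\tr(e_xe_x^*)\,dx<\infty$, so $S$ is of $\G$-trace class. Finally, for
an orthonormal basis $(u_\nu)$ of $L^2(\wt M,\wt E)$,
\[
\Tr_\G(\wt\tau S)
=\sum_\nu\int_F\big\langle\wt\tau(x)e_xTu_\nu,\,e_xu_\nu\big\rangle\,dx
=\int_F\tr\big(\wt\tau(x)e_xTe_x^*\big)\,dx.\qedhere
\]
\end{proof}

\section{The Helffer--Sj\"ostrand formula}\label{app:HS}

\begin{proof}[Proof of Lemma \ref{lem:HS}]
We follow \cite[\S2.2]{Da}. Let $\beta\in C_c^\infty(]-2,2[)$ equal $1$ on
$[-1,1]$. For $\la=x+iy$, set
\[
G(\la)=\beta\big(y/\jb x\big)\sum_{j=0}^Ng^{(j)}(x)\frac{(iy)^j}{j!},
\qquad d\mu=\frac1\pi\,\bar\partial G\;dx\,dy .
\]
On the support of $G$, the quantities $\jb\la$ and $\jb x$ are comparable,
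and $G=O(\jb\la^{-2})$. Applying $\bar\partial$ to the sum gives
$g^{(N+1)}(x)(iy)^N/(2\,N!)$. The derivative of the cut-off is
$O(\jb x^{-1})$ and is supported where $\jb x\leq|y|\leq2\jb x$, a region on
which $w$ is bounded. Hence
\[
|\bar\partial G|\leq C\,p_N(g)\,\jb\la^{-3}\,w^{-N},
\]
which gives the bound on $\mu$. The Cauchy--Pompeiu formula on large discs
yields $g(t)=G(t)=\int(t-\la)^{-1}d\mu(\la)$ for real $t$. Since
$|t-\la|^{-1}\leq w^N$, the spectral theorem and Fubini's theorem allow us to
replace $t$ by $T$, and the integral converges in norm.
\end{proof}

\end{document}
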